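\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[scale=0.7]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A converse to Doignon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doignon proved that a lattice in $\R^d$ has Helly number $2^d$. We prove that for $d\ge2$ this property characterizes lattices: every other Delone set has a larger Helly number. The result has a local form, in which the extremal sets are the projective images of lattices. We also show that the mixed-integer Helly number $(k+1)2^{d-k}$ is the smallest possible for a relatively dense complex of dimension $k$, and that a discrete set with Helly number $h$ has growth exponent at most $\log_2h$.
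\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem, finitely many convex sets in $\R^d$ have a common point as soon as any $d+1$ of them do. If the common points are required to be integral, then $d+1$ has to be replaced by $2^d$. This is Doignon's theorem \cite{Doi}, found again by Bell and Scarf \cite{Bell,Scarf} in integer programming. For common points in $\Z^{d-k}\times\R^k$ the right number is $(k+1)2^{d-k}$, as stated by Hoffman \cite{Hof} and proved by Averkov and Weismantel \cite{AW}.

These theorems compute one invariant for different sets $S\subset\R^d$. The \emph{Helly number} $h(S)$ is the least $h$ with the following property: if every $h$ or fewer members of a finite family of convex sets share a point of $S$, then all members share a point of $S$. We put $h(S)=\infty$ if there is no such $h$. De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite{DLOR} posed the general problem of bounding $h(S)$, motivated in part by optimization over $S$, and treated certain subgroups and differences of lattices. Later work covers crystals and cut-and-project sets \cite{Gar}, exponential lattices and other product sets \cite{ABFJN,AD}, and the grid of primes, whose Helly number is infinite \cite{Dil}.

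Each of these papers studies a particular class of sets. We ask instead how small $h(S)$ can be, and for which sets. Doignon's number $2^d$ comes from a parity argument, so it could be a peculiarity of lattices. Some other discretization of $\R^d$ might have a Helly number close to $d+1$. The published lower bounds that hold for general point sets do not exclude this: Valtr's bound for large sets in general position \cite{Val} is $2d+1$ (see also \cite{BCH,CL}). We show that no discretization does better than a lattice, and that among Delone sets nothing else does as well.

A set $S$ is \emph{discrete} if it has finitely many points in each ball, and \emph{$r$-separated} if its points are at mutual distances at least $r$. It is \emph{$R$-dense in $\Omega$} if each point of $\Omega$ is within distance $R$ of $S$, and \emph{relatively dense} if it is $R$-dense in $\R^d$ for some $R$. A \emph{Delone set} is a relatively dense set that is $r$-separated for some $r>0$. By a \emph{lattice} we mean an image of $\Z^d$ under an invertible affine map.

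\subsection*{A characterization of lattices}

Our main result, proved in Sections \ref{sec:lower} and \ref{sec:rigid}, is the following.

\begin{theorem}\label{thm:main}
Every discrete, relatively dense set $S\subset\R^d$ satisfies $h(S)\ge2^d$. If $d\ge2$ and $S$ is a Delone set, then $h(S)=2^d$ if and only if $S$ is a lattice.
\end{theorem}

No periodicity, homogeneity or algebraic structure is assumed. The group law is recovered from the Helly number alone. The theorem also has a local version, which applies to finite sets. Projective maps preserve convexity on any convex set where they are finite, so they must appear in its statement.

\begin{theorem}\label{thm:local}
For $d\ge2$ and $r,R>0$ there is a constant $K$ with the following property. Let $\Omega\subset\R^d$ be convex, and let $S$ be an $r$-separated set that is $R$-dense in the $K$-neighborhood of $\Omega$. If $h(S)\le2^d$, then there is a projective transformation $P$, finite on $\Omega$, such that
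\[S\cap\Omega=\{x\in\Omega: P(x)\in\Z^d\}.\]
\end{theorem}

In the plane, a discrete set satisfies $h(S)\le4$ exactly when it has no empty convex pentagon. Such sets were studied in \cite{Abel,Epp}, and convex pieces of lattices are among the examples in \cite{Epp}.

\subsection*{Lower bounds for mixed sets and for sparse sets}

The argument behind the inequality in Theorem \ref{thm:main} gives two further bounds, both proved in Section \ref{sec:lower}. The first says that $\Z^{d-k}\times\R^k$ is also extremal.

\begin{theorem}\label{thm:mixed}
Let $S\subset\R^d$ be the union of a locally finite simplicial complex of dimension at most $k$. If $S$ is relatively dense, then $h(S)\ge(k+1)2^{d-k}$. This bound is attained.
\end{theorem}

The second needs no density assumption. The \emph{spread} of a finite set is the ratio of its largest to its smallest distance.

\begin{theorem}\label{thm:growth}
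Let $S\subset\R^d$ be discrete with $h=h(S)<\infty$. A subset of $S$ with spread $\Delta$ has at most $e\,(4d\Delta)^{\log_2h}$ points. The exponent is attained by $\Z^k\subset\R^d$.
\end{theorem}

\section{Tools to bound Helly numbers from below}\label{sec:tools}

We write $B(a,t)$ for the closed Euclidean ball with center $a$ and radius $t$, and $B_t=B(0,t)$.

\begin{definition}
A finite set $Y\subset S$ is a \emph{hole} of $S$ if no point $x\in S$ lies in $\conv(Y\setminus\{x\})$.
\end{definition}

Thus a hole is the vertex set of a polytope that contains no other point of $S$. We use the following results of Hoffman; see also \cite[Lemmas 2.2 and 2.3]{DLOR}.

\begin{lemma}[Propositions 2 and 3 in \cite{Hof}]\label{lem:hof}
If $Y\subset S$ is finite and $\bigcap_{y\in Y}\conv(Y\setminus\{y\})$ misses $S$, then $h(S)\ge|Y|$. In particular this holds for holes. If $S$ is discrete, then $h(S)$ is the supremum of the sizes of its holes.
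\end{lemma}

Our holes come from a notion of proximity due to Gabriel and Sokal \cite{GS}. In the rest of this section $\ip{\cdot}{\cdot}$ is an arbitrary inner product on $\R^d$, and nearest points and Voronoi cells refer to it.

\begin{definition}
A point $x\in S$ is a \emph{Gabriel neighbor} of $z\in\R^d$ if
\[\ip{y-z}{y-x}>0\qquad\text{for all }y\in S\setminus\{x\}.\]
\end{definition}

\begin{lemma}\label{lem:gabriel}
A point $x\in S$ is a Gabriel neighbor of $z$ if and only if it is the unique point of $S$ nearest to $(x+z)/2$. Every finite set of Gabriel neighbors of $z$ is a hole of $S$.
\end{lemma}

\begin{proof}
For $v=(x+z)/2$ we have $\ip{y-v}{y-v}-\ip{x-v}{x-v}=\ip{y-z}{y-x}$, which gives the first claim. Let $Y$ be a finite set of Gabriel neighbors of $z$, and let $y\in S$. The affine function $p\mapsto\ip{y-z}{y-p}$ is zero at $y$ and positive on $Y\setminus\{y\}$. Hence $y\notin\conv(Y\setminus\{y\})$.
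\end{proof}

For discrete $S$, let $V(x)$ be the Voronoi cell of $x\in S$ and let
\[W(x)=2V(x)-x\]
be this cell doubled about $x$. The \emph{multiplicity} $m(z)$ is the number of $x\in S$ such that $z$ is an interior point of $W(x)$. By Lemma \ref{lem:gabriel} it is the number of Gabriel neighbors of $z$, and therefore
\begin{equation}\label{eq:mh}
m(z)\le h(S)\qquad\text{for all }z\in\R^d.
\end{equation}

It is known that the Gabriel graph of many random points has mean degree about $2^d$ \cite{Dev}. A volume count in the style of Minkowski and Blichfeldt shows that the multiplicity is this large on average, without any randomness.

\begin{lemma}\label{lem:mean}
If $S$ is discrete and relatively dense, then there is a constant $c$ such that $\int_{B_t}m(z)\,dz\ge2^d\vol B_{t-3c}$ for all $t>3c$.
\end{lemma}

\begin{proof}
Choose $c$ with $V(x)\subset B(x,c)$ for all $x\in S$. The cells $V(x)$ with $x\in B_{t-2c}$ cover $B_{t-3c}$. Their doubles lie in $B_t$, and $\vol W(x)=2^d\vol V(x)$.
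\end{proof}

\section{Lower bounds for $S$-Helly numbers}\label{sec:lower}

In this section we use the standard inner product.

\begin{proof}[\bf Proof of the inequality in Theorem \ref{thm:main}]
By \eqref{eq:mh} and Lemma \ref{lem:mean} we have $h(S)\ge2^d(1-3c/t)^d$. Let $t\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:growth}]
Let $Y\subset S$ have smallest distance $\delta$ and diameter $\Delta\delta$, and put $X=S\cap\conv Y$. Holes of $X$ are holes of $S$, so $h(X)\le h$.

Form the Voronoi cells of $X$. For $\rho>0$, the sets $V(x)\cap B(x,\rho)$ tile $X+B_\rho$. Their doubles about the points $x$ lie in $X+B_{2\rho}$, and by \eqref{eq:mh} they cover almost every point at most $h$ times. So $2^d\vol(X+B_\rho)\le h\vol(X+B_{2\rho})$. In terms of $N(\rho)=\vol(X+B_\rho)/\vol B_\rho$, this reads
\[N(\rho)\le h\,N(2\rho).\]
Now $N(\delta/2)\ge|Y|$, while $N(\rho)\le(1+\Delta\delta/\rho)^d\le e$ for $\rho\ge d\Delta\delta$. At most $\log_2(4d\Delta)$ doublings lead from $\delta/2$ into this range. Hence $|Y|\le e\,h^{\log_2(4d\Delta)}=e\,(4d\Delta)^{\log_2h}$.

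For $S=\Z^k$ we have $\log_2h=k$, and $\{1,\dots,n\}^k$ has $n^k$ points and spread less than $n\sqrt k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:mixed}]
Equality holds for $\Z^{d-k}\times\R^k$ by \cite{AW}. For the inequality, suppose that $S$ is $R$-dense in $\R^d$. For each relatively open simplex $\sigma$ of the complex, let $U_\sigma$ be the set of $v\in\R^d$ such that
\begin{enumerate}
\item[(i)] $v$ has a unique nearest point $x$ in $S$, and $x\in\sigma$;
\item[(ii)] $v-x$ is not orthogonal to any simplex that has $\sigma$ as a proper face.
\end{enumerate}
Nearest points are unique almost everywhere, and for each $\sigma$ condition (ii) removes a subset of finitely many proper affine subspaces. So the disjoint sets $U_\sigma$ cover almost all of $\R^d$.

On $U_\sigma$, the point $x$ is the orthogonal projection of $v$ to $\aff\sigma$. Thus $T(v)=2v-x$ is affine on $U_\sigma$ with determinant $2^{d-\dim\sigma}$, and it moves points by at most $R$. The sequence $(j+1)2^{d-j}$ is nonincreasing in $j\ge0$. It follows that the function
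\[M=\sum_\sigma(\dim\sigma+1)\,\mathbf 1_{T(U_\sigma)}\]
satisfies $\int_{B_t}M\ge(k+1)2^{d-k}\vol B_{t-R}$. As $M$ takes integer values, there are a point $z$ and distinct simplices $\sigma_1,\dots,\sigma_n$ such that $z\in T(U_{\sigma_i})$ for all $i$ and
\[\sum_i(\dim\sigma_i+1)\ge(k+1)2^{d-k}.\]

Let $x_i\in\sigma_i$ be the corresponding nearest points. By Lemma \ref{lem:gabriel} they are Gabriel neighbors of $z$ and form a hole. The function $f_i(p)=\ip{z-x_i}{p-x_i}$ vanishes on $\sigma_i$ and is positive at $x_l$ for $l\ne i$. Suppose that a vertex $w$ of the complex spans a larger simplex together with $\sigma_i$. Then $f_i(w)\le0$ because $x_i$ is a nearest point, and $f_i(w)\ne0$ by (ii). Consequently $S\cap\{f_i\ge0\}$ coincides with $\sigma_i$ near $x_i$.

Choose a small closed simplex $\Delta_i\subset\sigma_i$ of dimension $\dim\sigma_i$ that contains $x_i$. Let $Y$ consist of the vertices of all the $\Delta_i$. If these simplices are small enough, then $f_i\ge0$ on $\conv Y$, and $\Delta_i$ is the face where $f_i=0$. Since $S$ is closed and the $x_i$ form a hole, every point of $S\cap\conv Y$ is close to some $x_i$. Therefore $S\cap\conv Y=\bigcup_i\Delta_i$. A point of $\Delta_i$ has a positive barycentric coordinate at some vertex $y$, and then it is not in $\conv(Y\setminus\{y\})$. Lemma \ref{lem:hof} gives $h(S)\ge|Y|\ge(k+1)2^{d-k}$.
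\end{proof}

\section{Delone sets with Helly number $2^d$}\label{sec:rigid}

From now on $d\ge2$, and $r,R>0$ are fixed. Let $\cX$ be the family of $r$-separated sets with no hole of more than $2^d$ points. Let $\cD\subset\cX$ consist of those that are $R$-dense in $\R^d$, and let $\cL\subset\cD$ consist of the lattices. We have to show that $\cD=\cL$.

We use local Hausdorff convergence: $S_n\to S$ if each point of $S$ is a limit of points of $S_n$, and each accumulation point of a sequence $x_n\in S_n$ lies in $S$. The $r$-separated sets form a compact metrizable space on which translations act continuously. If $Y$ is a hole of the limit, then the points of $S_n$ close to $Y$ form a hole for large $n$. Hence $\cX$ and $\cD$ are compact. So is $\cL$, since a Delone set is a lattice exactly when it is closed under $(x,y,w)\mapsto x+y-w$.

The proof has three parts. We first show that a set in $\cD$ is close to a lattice in some large balls. Next, a set in $\cX$ that is close to a lattice is locally an exact projective image of one. Finally, a lattice cannot stop at a hyperplane.

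\subsection{Exact multiple tilings}

If $h(S)=2^d$, then the bound \eqref{eq:mh} matches the average in Lemma \ref{lem:mean}, and it does so for every inner product. We begin with the case where there is no loss at all. As in the theory of multiple tilings by translates \cite{GRS}, the facets of the tiles must then cancel.

\begin{prop}\label{prop:exact}
Let $S$ be a Delone set. Suppose that for every inner product we have $m(z)=2^d$ for almost all $z$. Then $S$ is a lattice.
\end{prop}

\begin{proof}
Let $\mathbb F$ be the countable field generated by the coordinates of the points of $S$. Call an inner product \emph{generic} if the entries on and above the diagonal of its Gram matrix are linearly independent over $\mathbb F$. Generic inner products are dense. A homogeneous linear equation over $\mathbb F$ that holds for one of them holds for all symmetric bilinear forms. For a generic inner product this has two consequences.
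\begin{enumerate}
\item[(a)] No two nonzero vectors of $S-S$ are orthogonal.
\item[(b)] Points of $S$ on a common sphere are affinely independent.
\end{enumerate}
To check (b), suppose that a minimal dependent set $z_0,\dots,z_n$ lies on a sphere. Its affine dependence has nonzero coefficients $\lambda_i\in\mathbb F$, and $\sum\lambda_i\ip{z_i}{z_i}=0$. So $\sum\lambda_iq(z_i)=0$ for every polynomial $q$ of degree at most two. By minimality there are affine functions $f,g$, equal to $1$ at $z_0$, such that $f$ vanishes at $z_2,\dots,z_n$ and $g$ vanishes at $z_1$. Taking $q=fg$ gives $\lambda_0=0$, a contradiction.

By (b), the Delaunay tessellation is a triangulation. Its simplices are the sets of points of $S$ lying on the boundary of a ball whose interior misses $S$. Its edges $xy$ correspond to the Voronoi facets $F(x,y)=V(x)\cap V(y)$. The vertices of $F(x,y)$ are the circumcenters of the Delaunay $d$-simplices that contain $x$ and $y$.

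\smallskip
\emph{Step 1: facets cancel in pairs.} Let $xy$ be a Delaunay edge. The facet $2F(x,y)-x$ of $W(x)$ lies in the hyperplane through $y$ orthogonal to $x-y$. Suppose that another facet $2F(x',y')-x'$ lies in this hyperplane. Then $y'=y$ by (a), and $x'$ is on the line $xy$. A Delaunay edge contains no third point of $S$, so $x'$ is the next point of $S$ beyond $y$. The hyperplane thus contains at most two facets of doubled cells, one from each side. Since $m$ does not change across it, there are two and they coincide. Hence
\begin{equation}\label{eq:facets}
F(x',y)=F(x,y)+\tfrac12(x'-x).
\end{equation}

\emph{Step 2: a Delaunay simplex translated by one of its edges is again a Delaunay simplex.} It suffices to treat a $d$-simplex $\sigma$. Let $x,y$ be vertices of $\sigma$. Take $y=0$ and write $x'=-\rho x$ with $\rho>0$. Let $o$ be the circumcenter of $\sigma$. By \eqref{eq:facets}, the point $o'=o-\frac12(1+\rho)x$ is the circumcenter of a Delaunay $d$-simplex $\sigma'$ with vertices $0$ and $x'$.

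Let $w$ be any of the other $d-1\ge1$ vertices of $\sigma'$. Expand $w=\sum_u\lambda_uu$ in the basis formed by the nonzero vertices $u$ of $\sigma$. Since $2\ip ou=\ip uu$, we get
\[\ip ww=2\ip{o'}w=\sum_u\lambda_u\ip uu-(1+\rho)\ip xw.\]
This equation has coefficients in $\mathbb F$, so it holds for all symmetric bilinear forms. Comparing coefficients gives, for distinct basis vectors $u,u'$ other than $x$,
\[\lambda_u^2=\lambda_u,\qquad\lambda_u\lambda_{u'}=0,\qquad2\lambda_u\lambda_x=-(1+\rho)\lambda_u,\qquad\lambda_x^2=-\rho\lambda_x.\]
As $w$ is not parallel to $x$, exactly one $\lambda_u$ with $u\ne x$ is nonzero, and it equals $1$. The last two equations then give $\lambda_x=-(1+\rho)/2=-\rho$. So $\rho=1$ and $w=u-x$. It follows that $\sigma'=\sigma-x$.

\smallskip
\emph{Step 3: planar sections are lattices.} Let $\Pi$ be a plane spanned by three points of $S$. Since $S\cap\Pi$ is discrete and not collinear, there is a disc in $\Pi$, for a generic inner product, with no point of $S$ inside and at least three on its boundary. By (b) there are exactly three. They form a triangle $\tau$.

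The disc is the section by $\Pi$ of a very flat ellipsoid containing no other point of $S$. Perturb this ellipsoid, keeping the vertices of $\tau$ on its boundary, so that it becomes a ball for a generic inner product. For that inner product $\tau$ is a Delaunay triangle. By Step 2, so are its translates by the group generated by its edge vectors. The closed circumdiscs of these translates contain no points of $S$ other than their vertices.

These discs cover $\Pi$. Indeed, a point $p$ in no translate of $\tau$ is interior to a triangle $abc$ that is a translate of $-\tau$. It sees the three sides under angles with sum $2\pi$. So it sees some side, say $bc$, under an angle at least $\pi-\angle bac$. Then $p$ is in the circumdisc of the triangle $b,c,b+c-a$, which is one of our translates of $\tau$.

Thus $S\cap\Pi$ is a planar lattice. Any three points of $S$ lie in such a plane, so $S$ is closed under $(x,y,w)\mapsto x+y-w$.
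\end{proof}

\begin{lemma}\label{lem:hull}
If $S\in\cD$, then some sequence of translates of $S$ converges to a lattice.
\end{lemma}

\begin{proof}
For $S'\in\cD$, an inner product $A$ and $t>0$, put
\[\delta(S',A,t)=\int_{B_t}\bigl(2^d-m(z)\bigr)\,dz,\]
where $m$ is computed from $S'$ and $A$. The integrand is nonnegative by \eqref{eq:mh}. The function $\delta$ is continuous in $(S',A)$, because the Voronoi cells are locally uniformly bounded convex bodies that vary continuously. By Lemma \ref{lem:mean}, the mean of $\delta(S-a,A,t)$ over $a\in B_T$ tends to zero as $T\to\infty$.

Let $A_1,A_2,\dots$ be a dense sequence of inner products. For each $n$ we can therefore choose $a_n$ with $\sum_{i\le n}\delta(S-a_n,A_i,n)<1/n$. A subsequential limit $S^*$ of $S-a_n$ satisfies $\delta(S^*,A_i,t)=0$ for all $i$ and $t$. By continuity the same holds for every inner product, and Proposition \ref{prop:exact} applies to $S^*$.
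\end{proof}

\subsection{Sets close to a lattice}

The next lemma turns approximate structure into exact structure. Its second step is a version of the classical net construction of M\"obius \cite{Mob}.

\begin{lemma}\label{lem:proj}
Let $S_n\in\cX$ converge to a lattice $\Lambda$. For $x\in\Lambda$ let $\phi_n(x)\in S_n$ be the points that converge to $x$. There are projective transformations $P_n$ converging to the identity such that, for each $x\in\Lambda$, we have $\phi_n(x)=P_n(x)$ for all large $n$.
\end{lemma}

\begin{proof}
We use affine coordinates in which $\Lambda=\Z^d$.

\smallskip
\emph{Step 1: $\phi_n$ maps any given collinear triple to a collinear triple for large $n$.} It is enough to consider three consecutive points of a lattice line. After a unimodular change of coordinates they are $0,e_1,2e_1$. Consider the two sets of $2^d+1$ points
\[Y^+=\bigl(\{0,1\}\times\{0,1\}^{d-1}\bigr)\cup\{2e_1\},\qquad Y^-=\bigl(\{0,1\}\times\{0,-1\}^{d-1}\bigr)\cup\{2e_1\}.\]
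The only lattice point $x$ with $x\in\conv(Y^\pm\setminus\{x\})$ is $e_1$. Since $\phi_n(Y^\pm)$ is too large to be a hole, for large $n$ the point $\phi_n(e_1)$ must lie in both sets $\conv\phi_n(Y^\pm\setminus\{e_1\})$.

Choose affine functions $g_n$ that vanish at $\phi_n(0)$ and $\phi_n(2e_1)$ and converge to $x_2+\dots+x_d$. For large $n$, the function $g_n$ is positive on the remaining points of $\phi_n(Y^+\setminus\{e_1\})$ and negative on those of $\phi_n(Y^-\setminus\{e_1\})$. So the two convex hulls meet only in the segment from $\phi_n(0)$ to $\phi_n(2e_1)$, and $\phi_n(e_1)$ lies on it.

\smallskip
\emph{Step 2: a finite set generates $\Z^d$.} A \emph{construction} starts from a set of points and adds, finitely many times, the intersection point of two distinct lines that each pass through two points already present. Put $E=\{0,e_1,\dots,e_d,2e_1,\dots,2e_d\}$. We claim that for some positive integer $N$, every point of $\Z^d$ can be constructed from $N\cdot E$ using only points of $\Z^d$.

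First we construct from $E$ all rational points in the interior of the simplex $\conv E$, using only rational points of this simplex. The projective map $x\mapsto x/(2-\sum_jx_j)$ takes the simplex to the nonnegative orthant together with its points at infinity. It fixes $0$ and $e_i$, and it sends $2e_i$ to the point at infinity of the $i$th axis. In this chart we may therefore draw lines parallel to the axes.

Call $\alpha\ge0$ \emph{good} if all the points $\alpha e_i$ can be constructed. The numbers $0$ and $1$ are good. From $p+\alpha e_i$ and $p+\beta e_j$, with $i\ne j$ and $\alpha,\beta>0$, we obtain $p+\alpha e_i+\beta e_j$. By induction on the support, every point with good coordinates can be constructed. In any coordinate plane we thus have the point $(1,1)$, and hence the point at infinity of the diagonal. The line through $(\alpha,0)$ parallel to the diagonal meets the horizontal line at height $1$ in $(\alpha+1,1)$. So all positive integers are good. The line through $0$ and $(a,b)$ meets the same horizontal line in $(a/b,1)$. So all positive rationals are good, as required.

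Return to the original chart, and construct a small rational homothetic copy of $\{0,1,2,3\}^d$ inside the simplex. Let $N$ be a common denominator of the finitely many points used. After scaling by $N$, we have constructed within $\Z^d$ a box with four points on each side in some lattice $\Gamma=c+q\Z^d\subset\Z^d$.

A box of $\Gamma$ with at least four points on each side can be extended by one layer in any coordinate direction. Indeed, each new point lies on a line parallel to that direction and on a diagonal line, and both can be chosen to contain two old points. This gives all of $\Gamma$. Finally, a point $p\in\Z^d\setminus\Gamma$ lies on the line through $a$ and $a+q(p-a)\in\Gamma$ for every $a\in\Gamma$. Two distinct such lines give $p$, and the claim follows.

\smallskip
\emph{Step 3.} By Step 1, for large $n$ the points $\phi_n(Ne_i)$ lie on edges of the simplex with vertices $\phi_n(0),\phi_n(2Ne_1),\dots,\phi_n(2Ne_d)$, close to their midpoints. Match the vertices by an affine map, and rescale the barycentric coordinates to match these $d$ points. This gives projective transformations $P_n$ that converge to the identity and agree with $\phi_n$ on $N\cdot E$. Now follow a construction of $x\in\Z^d$. By Step 1, for large $n$ the map $P_n^{-1}\phi_n$ preserves all the collinearities used in it. Hence it fixes each constructed point in turn, including $x$.
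\end{proof}

Fix a metric on $\cX$, and let $\varphi(S)$ be the distance from $S$ to $\cL$. The local projective maps can be glued together.

\begin{prop}\label{prop:glue}
There is $\varepsilon>0$ with the following property. Let $S\in\cX$, let $\Omega$ be convex, and suppose that $\varphi(S-a)\le\varepsilon$ for all $a\in\Omega$. Then there is a projective transformation $P$, finite on $\Omega$, with
\[S\cap\Omega=\{x\in\Omega:P(x)\in\Z^d\}.\]
If $\Omega$ contains a half-space, then $P$ is affine.
\end{prop}

\begin{proof}
The lattices in $\cL$ have bases of uniformly bounded length. So there is $t>2$ such that every ball of radius $t-2$ contains a fundamental parallelepiped, with vertices in the lattice, of each lattice in $\cL$. Let $\eta=\min(1,r)/10$.

By Lemma \ref{lem:proj} and the compactness of $\cX$, there is $\varepsilon>0$ such that $\varphi(S-a)\le\varepsilon$ implies the existence of a lattice $\Lambda_a\in\cL$ and a projective transformation $P_a$ with these properties:
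\begin{enumerate}
\item[(i)] $P_a$ and $P_a^{-1}$ move each point of $B(a,t)$ by less than $\eta$;
\item[(ii)] the Jacobian of $P_a$ at $a$ lies between $1/2$ and $2$;
\item[(iii)] a point $x\in B(a,t)$ is in $S$ if and only if $P_a(x)\in\Lambda_a$.
\end{enumerate}

Let $a,b\in\Omega$ be at distance at most $1$, and put $Q=P_bP_a^{-1}$. This map takes $\Lambda_a\cap B(a,t-2)$ into $\Lambda_b$ and moves these points by less than $2\eta$. For any parallelogram with vertices in this set, the vector
\[Q(x)-Q(x+u)-Q(x+w)+Q(x+u+w)\]
belongs to $\Lambda_b-\Lambda_b$ and is shorter than $8\eta<r$. So it is zero. Hence $Q$ agrees with an affine map on the vertices of a fundamental parallelepiped of $\Lambda_a$. These vertices include a projective frame, so $Q$ is affine and $Q(\Lambda_a)\subset\Lambda_b$. By symmetry, $Q(\Lambda_a)=\Lambda_b$.

Fix $a_0\in\Omega$, and let $P$ be $P_{a_0}$ followed by an affine map taking $\Lambda_{a_0}$ onto $\Z^d$. Walking along segments in $\Omega$, we find for each $a\in\Omega$ that $P=L_aP_a$, where $L_a$ is affine and takes $\Lambda_a$ onto $\Z^d$. The first claim follows from (iii).

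The covolumes of the lattices in $\cL$ are bounded away from $0$ and $\infty$. By (ii), the Jacobian of $P$ is therefore bounded away from $0$ on $\Omega$. This Jacobian is a constant times $\ell^{-(d+1)}$, where the affine function $\ell$ is the denominator of $P$. So $\ell$ is bounded on $\Omega$. If $\Omega$ contains a half-space, then $\ell$ is constant.
\end{proof}

\subsection{Extending a lattice from a half-space}

\begin{lemma}\label{lem:half}
If $S\in\cD$ agrees with a lattice on an open half-space, then $S$ is that lattice.
\end{lemma}

\begin{proof}
Choose affine coordinates in which the lattice is $\Z^d$ and the half-space is $H=\{\ell<c\}$, with $\ell$ linear.

\smallskip
\emph{Step 1: $S\subset\Z^d$.} Suppose that $p\in S\setminus\Z^d$. Choose a basis $v_1,\dots,v_d$ of $\Z^d$ with $\ell(v_i)>0$ for all $i$, and let $\xi_1,\dots,\xi_d$ be the dual basis. After reordering, $\xi_1(p)\notin\Z$. For each $1<i<d$ with $\xi_i(p)\in\Z$, replace $\xi_i$ by $\xi_i+\xi_1$. This does not change $v_d$. Now $p$ lies in an open prism
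\[C=\{x:a_i<\xi_i(x)<a_i+1\text{ for }1\le i<d\},\qquad a_i\in\Z,\]
which contains no point of $\Z^d$.

Since $\ell(v_d)>0$, there is an integer $b$ such that $\overline C\cap\{\xi_d\le b\}\subset H$. So $S\cap C$ has a point $p'$ with smallest $\xi_d$, and $\xi_d(p')>b$. Consider the unit cube $\overline C\cap\{b-1\le\xi_d\le b\}$. Its convex hull with $p'$ is obtained by attaching a pyramid to its top facet, and all vertices of the cube remain vertices. Apart from its base and apex, the pyramid lies in $C\cap\{\xi_d<\xi_d(p')\}$, which misses $S$. We have found a hole with $2^d+1$ points, a contradiction.

\smallskip
\emph{Step 2: $\Z^d\subset S$.} Suppose that $q\in\Z^d\setminus S$. By relative density there is $p\in S$ with $\ell(p)>\ell(q)$. Let $v$ be the primitive lattice vector in the direction of $p-q$. The line through $p$ and $q$ enters $H$, so it has points of $S$ on both sides of $q$. After a lattice translation, the two closest to $q$ on either side are $0$ and $jv$, with $j\ge2$.

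Take a wide tube around a ray in the direction $v$, disjoint from the line $\R v$. It contains infinitely many points of $S$, and they lie on finitely many lattice lines parallel to $v$. Hence there are a basis $u,v,v_3,\dots,v_d$ of $\Z^d$ and an integer $t\ge1$ such that $tu+sv\in S$ for arbitrarily large integers $s$.

Write $(x,y)$ for $xu+yv$. For large $n$, the points $(-1,-n)$ and $(-1,1-n)$ lie in $H$ and so in $S$. With $(0,0)$ and $(0,j)$ they span a trapezoid that contains no other point of $S$. Extending its two nonparallel sides bounds the open region
\[C_n=\{(x,y):x>0,\ nx<y<j+(n+j-1)x\}.\]
Because $j\ge2$, this region contains $(t,s)$ whenever $nt<s\le(n+1)t$. So $C_n$ meets $S$ for some large $n$. A point of $S\cap C_n$ with smallest $x$, together with the vertices of the trapezoid, forms a hole with five points.

For $\omega\in\{0,1\}^{d-2}$, let $\Pi_\omega=\R u+\R v+\sum_{i\ge3}\omega_iv_i$. The five points lie in $\Pi_0$. In each of the other planes $\Pi_\omega$, choose the four vertices of a fundamental lattice parallelogram inside $H$. This is possible because $\ell(v)>0$. Each $\Pi_\omega$ cuts out a face of the convex hull of all chosen points, and every lattice point of this hull lies in one of these planes. So the chosen points form a hole. Its size is $5+4(2^{d-2}-1)=2^d+1$, a contradiction.
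\end{proof}

\begin{proof}[\bf Proof of the equality case in Theorem \ref{thm:main}]
Lattices have Helly number $2^d$ by Doignon's theorem. Conversely, a Delone set $S$ with $h(S)=2^d$ belongs to $\cD$ for suitable $r$ and $R$. Take $\varepsilon$ from Proposition \ref{prop:glue}, and consider the open set
\[G=\{a\in\R^d:\varphi(S-a)<\varepsilon\}.\]
By Lemma \ref{lem:hull}, it contains balls of radii tending to infinity. Let $a_n$ be their centers.

Suppose that $G\ne\R^d$, and let $b_n$ be a point outside $G$ nearest to $a_n$. Then $|a_n-b_n|\to\infty$. Pass to a subsequence along which $S-b_n$ converges to some $S^*\in\cD$ and the direction of $a_n-b_n$ converges to a unit vector $u$. Since $b_n\notin G$, we have $\varphi(S^*)\ge\varepsilon$.

On the other hand, if $\ip au>0$, then $b_n+a\in G$ for large $n$, so $\varphi(S^*-a)\le\varepsilon$. By Proposition \ref{prop:glue}, the set $S^*$ agrees with a lattice on the half-space $\{a:\ip au>0\}$. By Lemma \ref{lem:half} it is a lattice, and so $\varphi(S^*)=0$. This contradiction shows that $G=\R^d$. Proposition \ref{prop:glue} with $\Omega=\R^d$ now shows that $S$ is a lattice.
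\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
If $S_n\in\cX$ is $R$-dense in $B_n$, then every subsequential limit of $S_n$ lies in $\cD$. We have just proved that $\cD=\cL$. By compactness, there is $K$ such that $\varphi(S')\le\varepsilon$ whenever $S'\in\cX$ is $R$-dense in $B_K$. The hypotheses of the theorem then give $\varphi(S-a)\le\varepsilon$ for all $a\in\Omega$, and Proposition \ref{prop:glue} applies.
\end{proof}

The following examples mark the limits of these theorems.

\begin{example}
The inequality in Theorem \ref{thm:main} fails without discreteness, since $h(\Q^d)=d+1$. The equality case fails for $d=1$, where every Delone set has Helly number two. It also fails without relative density, since the points of $\Z^d$ in a half-space have Helly number $2^d$.
\end{example}

\begin{example}
Let $S=\Z^d\cup\{p\}$ with $p\notin\Z^d$ and $d\ge2$. Deleting $p$ from a hole of $S$ leaves a hole of $\Z^d$. With Theorem \ref{thm:main}, this gives $h(S)=2^d+1$. So one extra point is detected by the Helly number, and the bound $2^d+1$ for Delone sets other than lattices is sharp.
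\end{example}

\begin{example}
The image of $\{0,\dots,n\}^d$ under $x\mapsto x/(1+x_1/n)$ has Helly number $2^d$. It is $r$-separated and $R$-dense in its convex hull, with $r$ and $R$ independent of $n$. Hence ``projective'' cannot be replaced by ``affine'' in Theorem \ref{thm:local}.
\end{example}

Our methods describe the Delone sets with the smallest Helly number. They do not describe all those with finite Helly number, a class that includes crystals and cut-and-project sets with convex windows \cite{Gar}. We expect that some exact linear structure is always present.

\begin{conj}
For $d\ge2$, every Delone set in $\R^d$ with finite Helly number contains arbitrarily many collinear points.
\end{conj}

\end{document}
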